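# Optimal Error Exponents for Source Detection in Unknown Non-Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the detection of Gaussian sources by $K$ sensors from $N$ snapshots, when $K$ and $N$ grow at the same rate. The number of sources, their powers and the channel are unknown. Each sensor has its own unknown circular noise distribution, which need not have any moment. We determine the optimal tradeoff between the false alarm exponent and the worst-case miss exponent, over channels for which no single sensor dominates. The tradeoff is explicit and depends on the noise only through the Fisher informations of the sensors. One statistic, the value of a convex program, attains the whole curve, simultaneously for all numbers of sources, powers and noise distributions. No test does better, even with these quantities known. The converse follows from a general comparison theorem, free of any condition on the dimension, for the optimal error probabilities of product experiments. As a corollary, when only a bound on the noise variance is available, the minimax exponents are exactly the Gaussian ones.

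## I. Introduction

A receiver that senses its environment seldom knows the distribution of its noise. Interference is often impulsive, and the sensors of a collaborative network differ from one another. We therefore study the testing problem

$$
\boldsymbol y(n)=\begin{cases}\boldsymbol w(n)&\text{under }H_0\\ \mathbf H\boldsymbol s(n)+\boldsymbol w(n)&\text{under }H_1\end{cases}\qquad n=1,\dots,N. \tag{1}
$$

Here $\mathbf H$ is a deterministic $K\times r$ channel matrix and the $\boldsymbol s(n)$ are i.i.d. $\mathcal{CN}(0,\mathbf I_r)$. The noise samples $w_k(n)$ are independent of each other and of the sources, and $w_k(n)$ has law $\mu_k$. The receiver knows none of $r$, $\mathbf H$, $\mu_1,\dots,\mu_K$.

Bianchi, Debbah, Maida and Najim [1] treated one source in white Gaussian noise. They computed the error exponent curve of the Generalized Likelihood Ratio Test (GLRT), which is based on the largest sample eigenvalue, and showed that it dominates the curve of the condition number test. Their comparison leads to a broader question. What is the best curve over *all* tests, and can it be reached efficiently when the noise distribution is unknown?

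Later work has mostly concerned error probabilities of constant order. Below the spectral threshold, optimal powers were found by Onatski, Moreira and Hallin [2] in Gaussian noise, and optimal efficient tests by Choo, Han and Lee [3] for a known smooth noise density. The Fisher information of the noise is known to govern the mutual information [4], [5], the detection threshold [6], [7] and low-degree lower bounds [8]. The corresponding algorithm applies the score function to each entry and then computes the largest eigenvalue. For denoising, Montanari, Ruan and Yan [9] showed that the score can be learnt from the data.

These results do not yield error exponents, because large deviations of the largest eigenvalue are not universal. The Gaussian rate holds for sharp sub-Gaussian entries [10]. It can fail even for bounded entries, since a small block of atypical entries may create an outlier at a lower cost [11], [12]. To our knowledge, the optimal exponents of (1) in non-Gaussian noise have not been determined before, even for a known noise law.

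We determine them and construct a polynomial-time test that attains them. The test learns one score function per sensor. It then sums the Gaussian rate function over all outlying singular values, after discounting those that a few sensors or a few snapshots can explain.

The paper is organized as follows. Section II defines the test. Section III gathers the Gaussian estimates that serve as a benchmark. Section IV states the main result, Theorem 1, and proves its direct part. Section V presents the comparison theorem and proves the converse. Section VI returns to the GLRT. The longer proofs are in the appendices.

### Notations

The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\cdots$. Its operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\|\cdot\|_\infty$ is the largest modulus of an entry. We write $\langle\cdot,\cdot\rangle$ for the *real part* of the Hermitian inner product, and $\partial,\bar\partial$ for the Wirtinger derivatives. The letter $C$ denotes constants independent of $N$. A probability is *negligible* if it is eventually smaller than $e^{-MN}$ for every $M$.

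## II. The Test

### A. Asymptotic framework

Throughout, $r$ is fixed and $c_N=K/N\to c\in(0,1)$. We fix a sequence $\varepsilon=\varepsilon_N\to0$ with $\varepsilon\ge N^{-1/3}$, for instance $1/\log N$, and set

$$L=\lfloor\log(1/\varepsilon)\rfloor,\qquad \eta=\sqrt\varepsilon,\qquad m=\lceil N/L\rceil .$$

Thus $L\to\infty$, $L\le\log N$, and $\eta L^C\to0$ for every $C$.

**Assumption 1.** Each $\mu_k$ is invariant under multiplication by $\mathrm i$.

**Assumption 2.** Each $\mu_k$ has a density $p_k$ in a fixed class $\mathcal P$ of densities satisfying Assumption 1, and $\{\sqrt p:p\in\mathcal P\}$ is compact in the Sobolev space $H^1(\mathbb R^2)$.

The Fisher information of $p$ is $J(p)=\int|\nabla\sqrt p|^2$, which equals $\sigma^{-2}$ for $\mathcal{CN}(0,\sigma^2)$. It is bounded away from $0$ and $\infty$ on $\mathcal P$. Put $J_k=J(p_k)$ and $\mathbf J=\mathrm{diag}(J_k)$. For identical sensors, Assumption 2 only requires finite Fisher information. Laplace, Student and Cauchy noises are allowed.

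Let $\boldsymbol\rho=(\rho_1\ge\dots\ge\rho_r>0)$. Denote by $\mathcal H_N(\boldsymbol\rho)$ the set of channels such that:

- every row of $\mathbf H$ has norm at most $\varepsilon$, and $\|\mathbf H\|_F\le L$;
- for each $j$, the $j$-th eigenvalue of $\mathbf H^*\mathbf J\mathbf H$ is at least $\rho_j$.

Let $\mathcal H^=_N(\boldsymbol\rho)$ be the subset on which these eigenvalues equal the $\rho_j$. The row bound is mild, since evenly spread power gives rows of order $K^{-1/2}$.

### B. Learning the scores

Let $\varphi_1=0,\varphi_2,\dots$ be a uniformly dense sequence in the space of compactly supported $C^2$ functions $\varphi:\mathbb C\to\mathbb C$ with $\varphi(\mathrm iz)=\mathrm i\varphi(z)$. Symmetrized splines with rational data are one choice. Let $\mathcal D_L$ contain those $\varphi_j$, $j\le L$, whose partial derivatives of order $0,1,2$ are bounded by $L$. From the first $m$ snapshots, compute

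$$\hat d_k(\varphi)=\frac1m\sum_{n\le m}\partial\varphi(y_k(n)),\qquad \hat v_k(\varphi)=\frac1L+\frac1m\sum_{n\le m}|\varphi(y_k(n))|^2 .$$

Sensor $k$ selects $\varphi\in\mathcal D_L$ maximizing $|\hat d_k(\varphi)|^2/\hat v_k(\varphi)$ and sets $f_k=\varphi/\sqrt{\hat v_k(\varphi)}$. This is an empirical form of Huber's variational formula for the Fisher information [13]. The function $f_k$ and its first two derivatives are bounded by $L^2$. The remaining snapshots give the $K\times(N-m)$ matrix

$$\mathbf X=N^{-1/2}\big(f_k(y_k(n))\big)_{k\le K,\ n>m}.$$

### C. The statistic

Let $\lambda^\pm=(1\pm\sqrt c)^2$. Define $I_0(x)=0$ for $x\le\lambda^+$, and otherwise

$$I_0(x)=\int_{\lambda^+}^x\frac{\sqrt{(t-\lambda^+)(t-\lambda^-)}}t\,dt .$$

Let $I_{0,N}$ be the same function with $c_N$ in place of $c$. Put $e_N=1+\sqrt{c_N}$ and $\psi(\sigma)=I_{0,N}(\sigma^2)$. Differentiation shows that $\psi$ is convex and that

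$$\psi(\sigma)\le(\sigma^2-e_N^2)_+,\qquad\psi'(\sigma)\ge2(\sigma-e_N)_+\qquad(\sigma\ge0).\tag{2}$$

Hence $\Psi(\mathbf A)=\sum_j\psi(\sigma_j(\mathbf A))$ is convex. Define

$$
S(\mathbf X)=\min_{\mathbf A+\mathbf E+\mathbf E'=\mathbf X}\Big\{\Psi(\mathbf A)+\eta\sum_k\|\mathbf E_{k\cdot}\|+\frac L{\sqrt N}\sum_n\|\mathbf E'_{\cdot n}\|\Big\}, \tag{3}
$$

where the sums run over the rows of $\mathbf E$ and the columns of $\mathbf E'$. **The test rejects $H_0$ when $S_N:=S(\mathbf X)\ge a$**, where $a$ is the desired false alarm exponent.

**Remark 1.** The use of the null rate function as a statistic goes back to Hoeffding [14]. The penalties are those of outlier pursuit [15]; see also [16] on reducing the norm of a random matrix by removing a small submatrix.

**Remark 2.** A subgradient of the objective in (3) costs one singular value decomposition. The relevant radii and Lipschitz constants are polynomial in $N$. The subgradient method thus computes $S_N$ within $o(1)$ in polynomial time, and this accuracy suffices below.

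## III. Large Random Matrices: the Gaussian Benchmark

Let $\mathbb P_{\rm MP}$ be the Marčenko–Pastur law of ratio $c$, and $\mathbf F(x)=\int\log(x-y)\,\mathbb P_{\rm MP}(dy)$. For $\rho\ge\sqrt c$, put $\lambda_\rho=(1+\rho)(1+c/\rho)$. For $\rho>\sqrt c$ and $x\ge\lambda^+$, put

$$I_\rho(x)=\frac{x-\lambda_\rho}{1+\rho}-(1-c)\log\frac x{\lambda_\rho}-c\big(\mathbf F(x)-\mathbf F(\lambda_\rho)\big).$$

On $[\lambda^+,\infty)$, $I_0$ and $I_\rho$ are the rate functions of [1, Lemma 1], and [1] gives $\mathbf F$ in closed form. The function $I_\rho$ decreases strictly to $0$ at $\lambda_\rho$ and increases afterwards. By convention, $I_\rho=0$ when $0<\rho\le\sqrt c$. Define

$$
b_{\boldsymbol\rho}(a)=\min\Big\{\sum_{j=1}^rI_{\rho_j}(x_j)\ :\ x_1\ge\dots\ge x_r\ge\lambda^+,\ \ \sum_{j=1}^rI_0(x_j)\le a\Big\}. \tag{4}
$$

This function is nonincreasing and continuous on $[0,\infty)$. Right continuity follows from compactness, and left continuity from moving a minimizer toward $(\lambda^+,\dots,\lambda^+)$.

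Let $\mathbb Q_0$ be the law of a $K\times N$ matrix $\mathbf Y$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Under $\mathbb Q_{\boldsymbol\rho}$, first draw a Haar distributed $K\times r$ isometry $\mathbf U$, and then i.i.d. Gaussian columns of covariance $\mathbf I+\mathbf U\,\mathrm{diag}(\boldsymbol\rho)\mathbf U^*$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\mathbf{YY}^*/N$.

**Lemma 1.**

1. For $K<N$ and $u\ge0$, $\mathbb Q_0(\|\mathbf Y\|>\sqrt K+\sqrt N+u)\le e^{-u^2}$.
2. $\mathbb Q_0\big(\Psi(\mathbf Y/\sqrt N)\ge a\big)\le e^{-Na+o(N)}$.
3. $\mathbb Q_{\boldsymbol\rho}\big(\sum_{j\le r}I_0(\lambda_j)\le a\big)\le e^{-Nb_{\boldsymbol\rho}(a)+o(N)}$.
4. Let $x_1\ge\dots\ge x_r\ge\lambda^+$, with $x_j=\lambda^+$ whenever $\rho_j\le\sqrt c$. Put $a_x=\sum I_0(x_j)$ and $b_x=\sum I_{\rho_j}(x_j)$. For $\delta>0$ and large $N$, there is an event $\mathcal A$, depending only on the eigenvalues, such that
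$$\mathbb Q_{\boldsymbol\rho}(\mathcal A)\ge e^{-N(b_x+\delta)},\qquad \frac{d\mathbb Q_{\boldsymbol\rho}}{d\mathbb Q_0}\le e^{N(a_x-b_x+\delta)}\ \text{ on }\mathcal A .$$

Appendix A deduces this lemma from known results.

## IV. Asymptotic Analysis of the Test

### A. The optimal error exponent curve

**Theorem 1.** Let $a>0$, $r\ge1$ and $\boldsymbol\rho$ be arbitrary.

1. Under Assumption 1 alone, uniformly in the noise laws,
$$\mathbb P_0(S_N\ge a)\le e^{-Na+o(N)}.$$
2. Under Assumption 2, uniformly in $p_1,\dots,p_K\in\mathcal P$,
$$\sup_{\mathbf H\in\mathcal H_N(\boldsymbol\rho)}\mathbb P_{\mathbf H}(S_N<a)\le e^{-Nb_{\boldsymbol\rho}(a)+o(N)}.$$
3. Under Assumption 2, consider any sequence of tests, possibly depending on $r$, $\boldsymbol\rho$ and $p_1,\dots,p_K$. If its false alarm probability is at most $e^{-Na+o(N)}$, then its largest miss probability $\beta_N$ over $\mathcal H_N^=(\boldsymbol\rho)$ satisfies
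$$\beta_N\ge e^{-Nb_{\boldsymbol\rho}(a)-o(N)}.$$
4. Suppose in addition that the $\log p_k$ are $C^2$, with Hessians uniformly bounded below. Then tests of any fixed level $\alpha\in(0,1)$ satisfy $\beta_N\ge e^{-Nb_{\boldsymbol\rho}(0)-o(N)}$.

Thus (4) is the optimal curve. It is attained by a statistic that depends on none of $r,\boldsymbol\rho,\mathcal P,a$. By items 1 and 2, a threshold tending to zero slowly enough attains the fixed-level exponent $b_{\boldsymbol\rho}(0)=\sum_jI_{\rho_j}(\lambda^+)$.

### B. Large deviations associated to $S_N$

The direct part uses three lemmas. Lemmas 2 and 3 are proved in Appendix B, and Lemma 4 in Appendix C.

Given the first $m$ snapshots, put $d_k=\int\partial f_k\,d\mu_k$ and $v_k=\int|f_k|^2d\mu_k$.

**Lemma 2.** Under $H_0$, or under $\mathbf H\in\mathcal H_N(\boldsymbol\rho)$, the following holds outside an event of uniformly negligible probability. All sensors but at most $L^8$ are *good*, meaning that $v_k\le1$ and, under Assumption 2, that $v_k=1-o(1)$ and $|d_k|^2=J_k(1+o(1))$ uniformly.

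Let $\Psi^*$ be the convex conjugate of $\Psi$. Put $\gamma=1/(8L)$ and

$$\mathcal G=\Big\{\mathbf Z\in\mathbb C^{K\times(N-m)}:\ \sum_j(\sigma_j(\mathbf Z)-e_N+\gamma)_+\le L^8\Big\}.$$

**Lemma 3.**

1. There is a deterministic finite set $\mathcal N$ of matrices $\Theta$ with
$$\log|\mathcal N|\le L^CN,\qquad\|\Theta\|_F\le L^C,\qquad\|\Theta\|_\infty\le\eta L^C/\sqrt N,$$
for which $\bar S(\mathbf Z)=\max_{\Theta\in\mathcal N}\{\langle\Theta,\mathbf Z\rangle-\Psi^*(\Theta)\}$ satisfies $\bar S\le S$ everywhere and $S\le\bar S+2/L$ on $\mathcal G$.
2. Let $\mathbf Z_0$ be deterministic with $\|\mathbf Z_0\|_F\le L^2$. Let $\Xi$ have independent centered entries with $\mathbb E\xi_{kn}^2=0$ and $\mathbb E|\xi_{kn}|^2=v_k\le1$. If these entries are all Gaussian, or all bounded by $L^2$, then $\mathbb P(\mathbf Z_0+\Xi/\sqrt N\notin\mathcal G)$ is uniformly negligible.

The last lemma is a Lindeberg principle with a multiplicative error.

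**Lemma 4.** Let $\xi,\xi'$ be random vectors of $\mathbb C^n$ with independent centered coordinates. Assume $\mathbb Ee^{|\xi_i|/B}\le4$ and $\mathbb Ee^{|\xi_i'|/B}\le4$. Put
$$\nu_i=\big|\mathbb E|\xi_i|^2-\mathbb E|\xi_i'|^2\big|+\big|\mathbb E\xi_i^2-\mathbb E\xi_i'^2\big|.$$
Let $M(z)=\max_{t\in T}(\langle t,z\rangle+\kappa_t)$, with $T\subset\mathbb C^n$ finite and $\kappa_t\in\mathbb R$. Let $\beta>0$ satisfy $6\beta B\max_T\|t\|_\infty\le1$, and put
$$\Delta=\max_{t\in T}\sum_i\big(\beta^2\nu_i|t_i|^2+\beta^3B^3|t_i|^3\big).$$
Then, for either sign, all $u\in\mathbb R$ and all $h>0$, with $C$ universal,
$$\mathbb P(\pm M(\xi)\ge u)\le2e^{C\Delta}\Big[\mathbb P\big(\pm M(\xi')\ge u-h-\beta^{-1}\log|T|\big)+e^{-\beta h}\Big].$$

### C. Proof of Theorem 1, items 1 and 2

*Reduction to Gaussian noise.* Condition on first $m$ snapshots for which the conclusion of Lemma 2 holds. Replace $f_k$ by $0$ for the sensors that are not good. Each row of $\mathbf X$ has norm at most $L^2$, so by (3) this changes $S(\mathbf X)$ by at most $\eta L^{10}=o(1)$.

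Let $\theta_{kn}=(\mathbf H\boldsymbol s(n))_k$ for $n>m$, with $\theta=0$ under $H_0$. Outside a negligible event, $\sum_n\|\boldsymbol s(n)\|^2\le LN$, whence $\|\theta\|_F^2\le L^3N$. Condition also on such source symbols. With independent $\mathcal{CN}(0,1)$ variables $g_{kn}$, define

$$\tilde{\mathbf X}=N^{-1/2}\big(d_k\theta_{kn}+\sqrt{v_k}\,g_{kn}\big).$$

Under $z\mapsto\mathrm iz$, the functions $f_k$, $f_k^2$ and $\bar\partial f_k$ are multiplied by $\mathrm i$, $-1$ and $-1$. Their $\mu_k$-means therefore vanish. Taylor's formula gives

$$f_k(y_k(n))=d_k\theta_{kn}+\zeta_{kn}+\xi_{kn},\qquad|\zeta_{kn}|\le CL^2|\theta_{kn}|^2,$$

where $\zeta$ is deterministic and the $\xi_{kn}$ are independent, centered and bounded by $2L^2$. Their second moments differ from those of $\xi'_{kn}=\sqrt{v_k}\,g_{kn}$ by $\nu_{kn}\le CL^4|\theta_{kn}|$.

Apply Lemma 4 with $T=\sqrt N\,\mathcal N$, $B=2L^2$ and $\beta=L(1+N^{-1}\log|\mathcal N|)$. Choose $\kappa_t$ so that $M(\xi')=N\bar S(\tilde{\mathbf X})$. Then $M(\xi+\zeta)=N\bar S(\mathbf X)$. Since $\|t\|_\infty\le\eta L^C$ and $\|t\|_F^2\le L^CN$, each of

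$$|\langle t,\zeta\rangle|\le CL^2\|t\|_\infty\|\theta\|_F^2,\qquad \sum\nu_i|t_i|^2\le CL^4\|t\|_\infty\|t\|_F\|\theta\|_F,\qquad\sum|t_i|^3$$

is at most $\eta L^CN$. In particular $\Delta=o(N)$. Taking $h=\delta N/2$ with $\delta>0$ fixed, we obtain

$$
\mathbb P(\pm\bar S(\mathbf X)\ge u)\le e^{o(N)}\,\mathbb P(\pm\bar S(\tilde{\mathbf X})\ge u-\delta)+\text{negligible}. \tag{5}
$$

*False alarm.* By Lemma 3, $\mathbf X\in\mathcal G$ outside a negligible event, and there $S\le\bar S+o(1)$. Also $\bar S\le S\le\Psi$. Hence (5) gives

$$\mathbb P_0(S_N\ge a)\le e^{o(N)}\,\mathbb P(\Psi(\tilde{\mathbf X})\ge a-2\delta)+\text{negligible}.$$

The matrix $\sqrt N\tilde{\mathbf X}$ comes from a standard $K\times N$ Gaussian matrix by deleting columns and shrinking rows. Neither operation increases a singular value. Lemma 1-(2), followed by $\delta\to0$, proves item 1.

*Miss.* We use $\bar S(\mathbf X)\le S(\mathbf X)$, then (5), then Lemma 3 for $\tilde{\mathbf X}$, whose mean has Frobenius norm $O(L^{3/2})$. After integration over the source symbols,

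$$\mathbb P_{\mathbf H}(S_N<a)\le e^{o(N)}\,\mathbb P(S(\tilde{\mathbf X})\le a')+\text{negligible},\qquad a'=a+2\delta .$$

Suppose that $S(\tilde{\mathbf X})\le a'$, with optimal decomposition $\mathbf A+\mathbf E+\mathbf E'$. Remove the $q=\lceil L/\eta^2\rceil$ largest rows of $\mathbf E$. The other rows have norms at most $a'/(\eta q)$, with sum at most $a'/\eta$. Their total squared norm is thus at most $a'^2/L$. The same bound holds for $\mathbf E'$ once its $m$ largest columns are removed.

Remove also $L^8$ further rows, so that only good sensors remain. The remaining submatrix $\tilde{\mathbf X}'$ satisfies $\sigma_j(\tilde{\mathbf X}')\le\sigma_j(\mathbf A)+o(1)$. Since $\Psi(\mathbf A)\le a'$,

$$\sum_{j\le r}I_0\big(\sigma_j(\tilde{\mathbf X}')^2\big)\le a+3\delta. \tag{6}$$

Only $o(N)$ rows and columns were removed, so there are $e^{o(N)}$ possible submatrices. Fix one. The columns of $\sqrt N\tilde{\mathbf X}'$ are i.i.d. Gaussian with covariance $\Sigma=\mathrm{diag}(v_k)+\Gamma\Gamma^*$, where $\Gamma$ has rows $d_k\mathbf H_{k\cdot}$. The removed rows of $\mathbf H$ have total squared norm at most $(q+L^8)\varepsilon^2=o(1)$. By Lemma 2,

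$$\Gamma^*\Gamma\succeq(1-o(1))\,\mathbf H^*\mathbf J\mathbf H-o(1)\mathbf I_r .$$

Hence $\Sigma\succeq(1-\delta)\Sigma_0$ for some $\Sigma_0$ with eigenvalues $1+\rho_1,\dots,1+\rho_r,1,\dots,1$. For any matrix $\mathbf G$, the eigenvalues of $\mathbf G^*\Sigma\mathbf G$ are monotone in $\Sigma$. By Lemma 1-(3), applied in the reduced dimensions, (6) has probability at most $e^{-Nb_{\boldsymbol\rho}(a+C\delta)+o(N)}$. A union bound and the continuity of $b_{\boldsymbol\rho}$ prove item 2. ∎

## V. Optimality among All Tests

### A. A comparison theorem for error probabilities

Consider independent observations with densities $p_{i,\theta}$, $i\le n$, jointly measurable in the observation and in a parameter $\theta$ from an arbitrary measurable space. Fix reference densities $p_i$, and put

$$u_{i,\theta}=\sqrt{p_{i,\theta}}-\sqrt{p_i},\qquad \ell_i(\theta)=\int\frac{|u_{i,\theta}|^3}{\sqrt{p_i}+|u_{i,\theta}|}.$$

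For finite measures $\pi_0,\pi_1$ on the parameter space, the least weighted sum of error probabilities is

$$R=\int\min(\Lambda_0,\Lambda_1),\qquad\Lambda_j=\int\prod_ip_{i,\theta}\ \pi_j(d\theta).$$

Primes refer to a second such experiment, with the same parameter space and the same $\pi_0,\pi_1$.

**Theorem 2.** Assume that $\|u_{i,\theta}\|_2^2\le1/24$ and $\|u'_{i,\theta}\|_2^2\le1/24$ for all $i,\theta$. Let $\delta_i\ge\max(\ell_i,\ell_i')$ be measurable functions such that, for all $\theta,\vartheta$,

$$\big|\langle u_{i,\theta},u_{i,\vartheta}\rangle-\langle u'_{i,\theta},u'_{i,\vartheta}\rangle\big|\le\delta_i(\theta)+\delta_i(\vartheta),$$

and assume that $\Delta=\sup_\theta\sum_i\delta_i(\theta)$ is finite. Then, with $C$ universal,

$$R\le2e^{C\Delta}R'\qquad\text{and}\qquad R'\le2e^{C\Delta}R .$$

The proof is in Appendix C. Gaussian approximation of experiments through their Hellinger geometry is due to Le Cam [17]. The bound above is multiplicative and does not involve the size of the parameter space, so it applies to exponentially small errors in high dimension.

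**Corollary 1.** Compare the observations $\theta_i+w_i$, where the $w_i$ are independent with densities $p_i\in\mathcal P$, with the observations $\sqrt{J(p_i)}\,\theta_i+g_i$, where the $g_i$ are i.i.d. $\mathcal{CN}(0,1)$. There is a function $\omega$, depending only on $\mathcal P$, with $\omega(0+)=0$ and the following property. If $\tau$ is small and $\pi_0,\pi_1$ are supported on $\{\|\theta\|_\infty\le\tau,\ \sum|\theta_i|^2\le\mathcal E\}$, then
$$|\log R-\log R'|\le\log2+\omega(\tau)\,\mathcal E .$$

*Proof.* Translations act equicontinuously on compact subsets of $L^2$. Hence $\sqrt{p(\cdot-z)}-\sqrt p=-z\cdot\nabla\sqrt p+o(|z|)$ in $L^2$, uniformly on $\mathcal P$. By Assumption 1,
$$\int(z\cdot\nabla\sqrt p)(z'\cdot\nabla\sqrt p)=\tfrac12J(p)\langle z,z'\rangle .$$
The Gaussian experiment has the same leading inner products. Moreover, for $|z|\le\tau$,
$$\ell(z)\le8|z|^2\int|\nabla\sqrt p|^2\min\Big(1,\frac{\tau|\nabla\sqrt p|}{\sqrt p}\Big)+o(|z|^2).$$
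The integral is continuous in $\sqrt p\in H^1$. It decreases to $0$ with $\tau$, because $\nabla\sqrt p=0$ almost everywhere on $\{p=0\}$. By Dini's theorem the convergence is uniform on $\mathcal P$. Theorem 2 therefore applies with $\delta_i(\theta)=o_\tau(1)|\theta_i|^2$. ∎

### B. Proof of Theorem 1, item 3

Take $x$ as in Lemma 1-(4), with $a_x<a$. Let $\mathbf H=\mathbf J^{-1/2}\mathbf U\,\mathrm{diag}(\boldsymbol\rho)^{1/2}$ with $\mathbf U$ Haar distributed. Write the $r\times N$ source matrix as $\mathbf W^{1/2}\mathbf V^*$, where $\mathbf W$ is Wishart and $\mathbf V$ is an independent Haar isometry.

Let $\Omega_1$ be the event that all rows of $\mathbf H$ and $\mathbf V$ have norm at most $N^{-1/3}$. Its probability tends to $1$. Let $\Omega_2=\{\mathrm{tr}\,\mathbf W\le DN\}$, with $D$ so large that $\mathbb P(\Omega_2^c)\le e^{-N(b_x+1)}$. On $\Omega_1\cap\Omega_2$ we have $\mathbf H\in\mathcal H_N^=(\boldsymbol\rho)$, and the signal $\theta=\mathbf H\mathbf W^{1/2}\mathbf V^*$ satisfies $\|\theta\|_\infty\le\sqrt DN^{-1/6}$ and $\|\theta\|_F^2\le CN$.

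Let $\pi_1$ be the law of $\theta$ restricted to $\Omega_1\cap\Omega_2$, without normalization. Let $\pi_0$ put mass $e^{N(a_x-b_x)}$ at $0$.

In the Gaussian experiment, $\pi_1$ produces a measure $\mathbb Q'\le\mathbb Q_{\boldsymbol\rho}$. By unitary invariance, $\Omega_1$ is independent of the pair formed by $\mathbf W$ and the eigenvalues. For $0<\delta<1$, the event $\mathcal A$ of Lemma 1-(4) thus gives

$$R'\ge e^{-N\delta}\,\mathbb Q'(\mathcal A)\ge\tfrac12e^{-N\delta}\big(\mathbb Q_{\boldsymbol\rho}(\mathcal A)-\mathbb P(\Omega_2^c)\big)\ge e^{-N(b_x+3\delta)}.$$

By Corollary 1, every test with false alarm probability $\alpha_N$ satisfies

$$e^{N(a_x-b_x)}\alpha_N+\beta_N\ \ge\ R\ \ge\ e^{-Nb_x-o(N)}.$$

As $a_x<a$, the first term is exponentially smaller than the right side. So $\beta_N\ge e^{-Nb_x-o(N)}$. The infimum of $b_x$ over these $x$ is $b_{\boldsymbol\rho}(a)$. ∎

### C. Proof of Theorem 1, item 4

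We follow the method of Liu, van Handel and Verdú [18]. Let $\mathbf H\in\mathcal H_N^=(\boldsymbol\rho)$. By Jensen's inequality over $\boldsymbol s$ and the Hessian bound, the likelihood ratio of one snapshot is at least $e^{-C\|\mathbf H\|_F^2}\ge1/C$.

Let $\phi\in[0,1]$ be the acceptance function of a level $\alpha$ test, and fix $t\in(0,1)$. Let $T_t\phi$ be its average when each snapshot is independently replaced by fresh noise with probability $1-e^{-t}$. The bound on the likelihood ratio gives $\mathbb E_{\mathbf H}T_t\phi\le(1+Ct)^N\beta_N$.

Reverse hypercontractivity [19] states that, under the product measure $\mathbb P_0$, $\|T_t\phi\|_q\ge\|\phi\|_p$ whenever $q<p<1$ and $t\ge\log\frac{1-q}{1-p}$. With $p=-q=t/4$, it gives $\mathbb E_0(T_t\phi)^{-t/4}\le(1-\alpha)^{-1}$.

Consider the test that accepts $H_0$ when $T_t\phi\ge e^{-tN}$. By Markov's inequality, its false alarm probability is at most $e^{-t^2N/4}/(1-\alpha)$ and its miss probability is at most $e^{CtN}\beta_N$. Apply item 3 and let $t\to0$. ∎

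## VI. Comparison with the GLRT

For one source with $\rho>\sqrt c$, (4) reads $b_\rho(I_0(x))=I_\rho(x)$ for $\lambda^+<x<\lambda_\rho$. This is the curve found in [1] for the GLRT. Theorem 1 shows that it is the optimal curve for every noise satisfying Assumption 2, with

$$\rho=\sum_kJ_k|h_k|^2 .$$

The GLRT itself can be far from this curve. Suppose the sensors share a noise law of variance $\sigma^2$ with $-\log\mathbb P(|w|>t)=o(t^2)$, as for Laplace noise. The event that $|w_1(1)|^2\ge3x\sigma^2N$, while the other samples have total energy at most $2\sigma^2KN$, has probability $e^{-o(N)}$. On this event the ratio of $\lambda_1$ to the normalized trace exceeds $x$. The false alarm exponent of the GLRT is therefore zero at every fixed threshold. The next result shows that this loss can always be avoided.

**Corollary 2.** Fix $\sigma^2,a>0$ and $\boldsymbol\rho$. Consider all noise laws satisfying Assumption 1 with variance at most $\sigma^2$. Consider all channels with rows of norm at most $\varepsilon$ for which $\mathbf H^*\mathbf H/\sigma^2$ has eigenvalues $\boldsymbol\rho$. If $b<b_{\boldsymbol\rho}(a)$, a polynomial-time test achieves the exponents $(a,b)$ uniformly over this class. If $b>b_{\boldsymbol\rho}(a)$, no test does.

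*Proof.* The negative statement is item 3 for Gaussian noise. For the positive one, add independent $\mathcal{CN}(0,\kappa\sigma^2)$ noise, of density $g$, to every sample.

The admissible laws $\mu$ form a weakly compact set. The map $\mu\mapsto\sqrt{\mu*g}$ is continuous into $H^1$: values and gradients converge pointwise, and $|\nabla\sqrt{\mu*g}|^2\le\mu*|\nabla\sqrt g|^2$, where the right side converges in $L^1$. So Assumption 2 holds for the perturbed noise.

The Cramér–Rao inequality gives $J_k\ge1/((1+\kappa)\sigma^2)$. Item 2 yields the exponent $b_{\boldsymbol\rho/(1+\kappa)}(a)$, which tends to $b_{\boldsymbol\rho}(a)$ as $\kappa\to0$. ∎

## VII. Conclusion

We have determined the optimal error exponents for detecting Gaussian sources with a large array, and attained them with one convex program. At this scale, ignorance of the number of sources, of their powers and of the $K$ noise distributions costs nothing. The results are asymptotic, and the tuning parameters were chosen to simplify the proofs. Corollary 1 also reduces the exponents for finite-alphabet sources to the case of Gaussian noise. We do not address whether those can be attained efficiently.

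## Appendix A. Proof of Lemma 1

*Item 1.* We use Johansson's superadditivity argument. Under $\mathbb Q_0$, $N\lambda_1$ has the law of the last passage time $T(K,N)$ with standard exponential weights [20, Prop. 1.4]. Concatenating paths gives
$$\mathbb P(T(K,N)\ge Nx)^j\le\mathbb P(T(jK,jN)\ge jNx).$$
Let $j\to\infty$ and use the large deviation principle for $\lambda_1$ at ratio $c_N$ [1], [20]. This yields

$$\mathbb Q_0(\lambda_1\ge x)\le e^{-NI_{0,N}(x)}. \tag{7}$$

Item 1 follows from (2) and (7).

*Item 2.* The eigenvalues form a determinantal process with a projection kernel. For $f\ge-1$, $\mathbb E\prod_j(1+f(\lambda_j))=\det(\mathbf I+\mathbf M_f)$, where $\mathbf M_f\succeq-\mathbf I$ is Hermitian with trace $\mathbb E\sum_jf(\lambda_j)$. Hence

$$\mathbb E\prod_j(1+f(\lambda_j))\le\exp\mathbb E\sum_jf(\lambda_j). \tag{8}$$

By the Tracy–Widom limit [20], [21], $\mathbb Q_0(\lambda_1>e_N^2)\le1/2$ for large $N$. For $x\ge e_N^2$, (8) with $f=-\mathbf 1_{(x,\infty)}$ gives

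$$\mathbb E\#\{j:\lambda_j>x\}\le-\log\mathbb Q_0(\lambda_1\le x)\le2e^{-NI_{0,N}(x)}.$$

Now take $f=e^{tNI_{0,N}}-1$ with $0<t<1$. Integration by parts bounds $\mathbb E\sum f(\lambda_j)$ by $2t/(1-t)$. Thus $\mathbb Ee^{tN\Psi(\mathbf Y/\sqrt N)}\le e^{2t/(1-t)}$. Apply Markov's inequality and let $t\to1$.

*The likelihood ratio.* With $t_j=\rho_j/(1+\rho_j)$ and $\boldsymbol u_j$ the columns of $\mathbf U$,

$$\frac{d\mathbb Q_{\boldsymbol\rho}}{d\mathbb Q_0}=\prod_j(1-t_j)^N\ \mathbb E_{\mathbf U}\exp\sum_jt_j\,\boldsymbol u_j^*\mathbf{YY}^*\boldsymbol u_j .$$

Suppose that the empirical spectral measure tends to $\mathbb P_{\rm MP}$ and that $\lambda_j\to x_j\ge\lambda^+$ for $j\le r$. Guionnet and Husson [10, Prop. 1] proved that $K^{-1}$ times the logarithm of this spherical integral tends to $\sum_j\mathcal J(t_j/c,x_j)$. Here
$$\mathcal J(s,x)=sv-1-\log s-\mathbf F(v),$$
where $v=x$ if $s\ge\mathbf F'(x)$, and otherwise $v$ solves $\mathbf F'(v)=s$. Their statement has $x_j>\lambda^+$. The boundary case follows because the normalized logarithm is Lipschitz in operator norm.

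The inverse of $\mathbf F'$ is $s\mapsto1/s+1/(1-cs)$, and $c\mathbf F'(\lambda^+)=\sqrt c/(1+\sqrt c)$. It follows that

$$N^{-1}\log(d\mathbb Q_{\boldsymbol\rho}/d\mathbb Q_0)\to\sum_j\mathcal L_{\rho_j}(x_j), \tag{9}$$

where $\mathcal L_\rho(\lambda^+)=0$ for $\rho\le\sqrt c$ and, for $\rho\ge\sqrt c$ and $t=\rho/(1+\rho)$,
$$\mathcal L_\rho(x)=tx-c-c\log(t/c)-c\mathbf F(x)+\log(1-t).$$

We claim that $\mathcal L_\rho=I_0-I_\rho$ for $\rho>\sqrt c$. The derivatives in $x$ agree, since $I_0'=1-(1-c)/x-2c\mathbf F'$. At $x=\lambda_\rho$, both $\partial_x(\mathcal L_\rho-I_0)=-I_\rho'$ and $\partial_t\mathcal L_\rho=x-\lambda_\rho$ vanish. So $\mathcal L_\rho(\lambda_\rho)-I_0(\lambda_\rho)$ is constant in $\rho$. It is zero at $\rho=\sqrt c$, which proves the claim.

Since (9) holds along all sequences, it holds within any prescribed accuracy, for large $N$, on an event $\mathcal A_x$ that confines the spectral measure and $(\lambda_j)_{j\le r}$ to small neighborhoods of $\mathbb P_{\rm MP}$ and $x$.

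*Item 3.* The eigenvalues are stochastically increasing in the covariance, so we may discard the spikes with $\rho_j\le\sqrt c$. Deviations of the spectral measure from $\mathbb P_{\rm MP}$ are negligible under $\mathbb Q_0$ [22], and hence under $\mathbb Q_{\boldsymbol\rho}$ by interlacing. In particular $\lambda_r<\lambda^+-\delta$ is negligible.

For small neighborhoods, item 2 gives $\mathbb Q_0(\mathcal A_x)\le e^{-N(a_x-\delta)}$. Then (9) gives $\mathbb Q_{\boldsymbol\rho}(\mathcal A_x)\le e^{-N(b_x-2\delta)}$. Cover the compact constraint set of (4) by finitely many such neighborhoods.

*Item 4.* Take $\mathcal A=\mathcal A_x$. The bound on the likelihood ratio is (9). Choose $\rho_j'\ge\sqrt c$ with $\lambda_{\rho_j'}=x_j$. Under $\mathbb Q_{\boldsymbol\rho'}$ we have $\lambda_j\to x_j$ [23], so $\mathbb Q_{\boldsymbol\rho'}(\mathcal A)\to1$. Since $\mathcal L_{\rho'_j}(x_j)=I_0(x_j)$, (9) gives $d\mathbb Q_{\boldsymbol\rho}/d\mathbb Q_{\boldsymbol\rho'}\ge e^{-N(b_x+\delta/2)}$ on $\mathcal A$. ∎

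## Appendix B. Proofs of Lemmas 2 and 3

### A. Proof of Lemma 2

Let $d(\varphi)$ and $v(\varphi)$ be the $\mu_k$-means of $\partial\varphi$ and $|\varphi|^2$. We show that all but $L^8$ sensors satisfy

$$|\hat d_k(\varphi)-d(\varphi)|\le1/L,\qquad v(\varphi)\le\hat v_k(\varphi)\le v(\varphi)+2/L\qquad(\varphi\in\mathcal D_L). \tag{10}$$

This involves at most $3L$ real empirical means per sensor. When $\sum_{n\le m}\|\boldsymbol s(n)\|^2\le LN$, the signal shifts each of them by at most $CL^2\varepsilon\sqrt{LN/m}=o(1/L)$.

For the noise alone, Hoeffding's inequality bounds the probability that one of these means deviates by $1/(4L)$ by $6Le^{-N/(8L^7)}$. The sensors have independent noises. So this happens at $L^8$ sensors with probability at most $(6KLe^{-N/(8L^7)})^{L^8}\le e^{-NL/9}$.

Clearly (10) implies $v_k\le1$. Under Assumption 2, let $\chi=-\bar\partial p/p$. Then $\chi(\mathrm iz)=\mathrm i\chi(z)$ and $\int|\chi|^2p=J(p)$. Integration by parts gives $d(\varphi)=\int\varphi\bar\chi\,p$. In particular $|d_k|^2\le v_kJ_k$.

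The $\varphi_j$ approximate $\chi$ in $L^2(p)$. Therefore
$$Q_L(p)=\max_{\varphi\in\mathcal D_L}\frac{(|d(\varphi)|-1/L)_+}{\sqrt{v(\varphi)+2/L}}$$
increases to $\sqrt{J(p)}$. By Dini's theorem the convergence is uniform on $\mathcal P$. The selection rule and (10) give $|d_k|\ge Q_L(p_k)-L^{-1/2}$. Together with $|d_k|^2\le v_kJ_k\le J_k$, this proves the lemma. ∎

### B. Proof of Lemma 3

*Item 1.* Formula (3) is an infimal convolution of finite convex functions. By Fenchel duality,

$$S(\mathbf Z)=\max\big\{\langle\Theta,\mathbf Z\rangle-\Psi^*(\Theta):\ \|\Theta_{k\cdot}\|\le\eta,\ \|\Theta_{\cdot n}\|\le L/\sqrt N\ \text{ for all }k,n\big\}. \tag{11}$$

Here $\Psi^*(\Theta)=\sum_j\psi^*(\sigma_j(\Theta))$, with $\psi^*(\tau)=\sup_{\sigma\ge0}(\tau\sigma-\psi(\sigma))\ge e_N\tau$.

Let $\mathbf Z\in\mathcal G$, let $\Theta$ be a maximizer with singular values $\tau_j$, and put $z_j=(\sigma_j(\mathbf Z)-e_N+\gamma)_+$. Use von Neumann's trace inequality, take $\sigma=e_N+z_j$ in the definition of $\psi^*$, and apply (2):

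$$0\le S(\mathbf Z)\le-\gamma\sum_j\tau_j+\sum_j\psi(e_N+z_j)\le-\gamma\|\Theta\|_*+2L^{16}.$$

So $\|\Theta\|_*\le L^{18}$ for large $N$. Now delete the singular values of $\Theta$ below $L^{-9}$. By the trace inequality again, the objective decreases by at most $L^{-9}\sum_j(\sigma_j(\mathbf Z)-e_N)_+\le1/L$. The deletion is a multiplication by an orthogonal projection, on the left or equally on the right. It therefore preserves both constraints of (11).

Let $\mathcal T$ be the set of feasible matrices with nuclear norm at most $L^{18}$ whose nonzero singular values are at least $L^{-9}$. For $\Theta\in\mathcal T$, the Cauchy–Schwarz inequality applied to the singular value decomposition gives

$$|\Theta_{kn}|\le L^9\|\Theta_{k\cdot}\|\,\|\Theta_{\cdot n}\|\le\eta L^{10}/\sqrt N .$$

Also $\Theta=\mathbf P\mathbf Q^*$, where $\mathbf P$ and $\mathbf Q$ have $L^{27}$ columns and Frobenius norms at most $L^9$. A volume bound for these factors yields a subset $\mathcal N\subset\mathcal T$ that is $L^{-19}$-dense in nuclear norm, with $\log|\mathcal N|\le L^CN$.

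By (2), $(\psi^*)'(\tau)\le e_N+\tau/2$. Moreover $\|\mathbf Z\|\le2+L^8$. By Mirsky's inequality, the objective is thus $L^{18}$-Lipschitz on $\mathcal T$ in nuclear norm. Passing to $\mathcal N$ loses at most another $1/L$. Finally, $\bar S\le S$ because $\mathcal N$ is feasible.

*Item 2.* Let $\mathcal K$ be the operator norm ball of radius $e_N-2\gamma$. Note that $(\sqrt K+\sqrt{N-m})/\sqrt N\le e_N-4\gamma$. In the Gaussian case, Lemma 1-(1) gives $\|\Xi\|/\sqrt N\le e_N-3\gamma$ with probability tending to one.

For bounded entries we use [24, Cor. 2.7]. It states that the norm of a sum of independent centered $d\times d$ Hermitian matrices, each of norm at most $R$, differs from that of its Gaussian counterpart by at most
$$C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)$$
outside probability $de^{-t}$. Here $\sigma^2$ is the norm of the expected square of the sum, and $\sigma_*^2$ is the largest variance of its sesquilinear form on unit vectors. For the Hermitian dilation of $\Xi/\sqrt N$, we have $\sigma\le1$, $\sigma_*\le2/\sqrt N$ and $R\le L^2/\sqrt N$. With $t=2\log N$ the difference is $o(\gamma)$.

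In both cases $\mathbb P(\Xi/\sqrt N\in\mathcal K)\ge1/2$. Gaussian concentration, or Talagrand's convex distance inequality [25], gives
$$\mathbb P\big(\mathrm{dist}_F(\Xi/\sqrt N,\mathcal K)>u\big)\le2e^{-Nu^2/(16L^4)}.$$
Take $u=L^3/2$. Outside a negligible event, $\mathbf Z=\mathbf Z_0+\Xi/\sqrt N$ satisfies
$$\sum_j(\sigma_j(\mathbf Z)-e_N+2\gamma)_+^2=\mathrm{dist}_F(\mathbf Z,\mathcal K)^2\le L^6.$$
Since $x_+\le(x+\gamma)_+^2/(4\gamma)$, this implies $\mathbf Z\in\mathcal G$. ∎

## Appendix C. Proofs of Lemma 4 and Theorem 2

Both proofs refine Lindeberg's method for smoothed maxima, as in Chatterjee [26]. We replace the coordinates in random order, a device used by Knowles and Yin [27] for local laws.

**Lemma 5.** Let $R_\omega\ge0$ for $\omega\in\{0,1\}^n$, and let $\omega^i$ be $\omega$ with coordinate $i$ flipped. If $\sum_i|R_\omega-R_{\omega^i}|\le\Delta R_\omega$ for all $\omega$, then $R_{1\cdots1}\le e^\Delta R_{0\cdots0}$.

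*Proof.* Let $G(s)$ be the mean of $R_\omega$ for i.i.d. Bernoulli($s$) coordinates. Then $G'(s)\le\mathbb E\sum_i|R_\omega-R_{\omega^i}|\le\Delta G(s)$. ∎

### A. Proof of Lemma 4

Put $\Lambda(z)=\sum_t\exp\beta(\langle t,z\rangle+\kappa_t-u')$, and let $[\cdot]_z$ be the average over $t$ with weights proportional to these terms.

- For the sign $+$, take $u'=u$ and $\Phi=\Lambda/(1+\Lambda)$.
- For the sign $-$, take $u'=-u+\beta^{-1}\log|T|$ and $\Phi=1/(1+\Lambda)$.

Then $\Phi\ge1/2$ when $\pm M\ge u$, and $\Phi\le e^{-\beta h}$ when $\pm M<u-h-\beta^{-1}\log|T|$. It suffices to prove that $\mathbb E\Phi(\xi)\le e^{C\Delta}\mathbb E\Phi(\xi')$.

In both cases $|\Lambda^jd^j\Phi/d\Lambda^j|\le C\Phi$ for $j\le3$. By the chain rule and Hölder's inequality, the derivatives of $\Phi$ of order $j\le3$ in the coordinate $z_i$ are bounded by $C\beta^j\Phi(z)[|t_i|^j]_z$.

Changing $z_i$ by $x$ multiplies each term of $\Lambda$ by a factor between $e^{-|x|/(6B)}$ and $e^{|x|/(6B)}$. For any nonnegative function $F$ of $t$, it thus changes $\Phi(z)[F]_z$ by a factor of at most $e^{|x|/(2B)}$, in either direction.

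Let $\delta_i(t)=\beta^2\nu_i|t_i|^2+\beta^3B^3|t_i|^3$. Fix the other coordinates and expand at $z_i=0$:

$$\big|\mathbb E\Phi|_{z_i=\xi_i}-\mathbb E\Phi|_{z_i=\xi_i'}\big|\le C\,\big(\Phi[\delta_i]\big)\big|_{z_i=0}.$$

By Jensen's inequality, $\mathbb Ee^{-|\xi_i|/(2B)}\ge1/2$, and likewise for $\xi_i'$. So the right side is at most $2C\,\mathbb E(\Phi[\delta_i])$, whichever of $\xi_i,\xi_i'$ is used as coordinate $i$.

Let $R_\omega=\mathbb E\Phi$ when $\omega$ selects the coordinates taken from $\xi$. Since $\sum_i[\delta_i]\le\Delta$, Lemma 5 applies with $C\Delta$. ∎

### B. Proof of Theorem 2

Let $\Phi(x,y)=xy/(x+y)$, which lies between $\frac12\min(x,y)$ and $\min(x,y)$. Let $\omega$ select the experiment used at each coordinate, and put $R_\omega=\int\Phi(\Lambda_0,\Lambda_1)$. We verify the hypothesis of Lemma 5.

Fix $i$ and the observations at the other coordinates, and drop the index $i$. Let $A_0,A_1$ be the mixtures formed without coordinate $i$. We may assume that both are positive, as otherwise there is no contribution. Let $[\cdot]_j$ be the corresponding posterior averages over $\theta$. Put

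$$q_j=[p_\theta]_j,\qquad w=\frac{A_1}{A_0+A_1},\qquad q=(1-w)q_0+wq_1 .$$

Writing $q_0,q_1$ in terms of $q$ and $q_1-q_0$ gives the identity

$$\int\Phi(A_0q_0,A_1q_1)=\Phi(A_0,A_1)\Big(1-\int G\Big),\qquad G=w(1-w)\frac{(q_1-q_0)^2}q. \tag{12}$$

*Step 1: expansion of $G$.* Let $V=[u_\theta^2]_0+[u_\theta^2]_1$ and $U=[u_\theta]_1-[u_\theta]_0$. We have $q_j=p+2\sqrt p\,[u_\theta]_j+[u_\theta^2]_j$.

Where $V\le p/16$, this gives $1/q=(1+O(\sqrt{V/p}))/p$ and $q_1-q_0=2\sqrt p\,U+O(V)$. Elsewhere, $G\le|q_1-q_0|\le CV$ and $U^2\le2V$. In both cases,

$$|G-4w(1-w)U^2|\le C\,k(V),\qquad k(v)=\frac{v^{3/2}}{\sqrt p+\sqrt v}.$$

The function $k$ is convex and $k(2v)\le2^{3/2}k(v)$. By Jensen's inequality, $\int k(V)\le\sqrt2([\ell]_0+[\ell]_1)$.

The same holds in the second experiment. Moreover, the hypothesis on inner products gives $|\int U^2-\int U'^2|\le4([\delta]_0+[\delta]_1)$. Switching the experiment at coordinate $i$ therefore changes (12) by at most

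$$C\,\Phi(A_0,A_1)\big([\delta]_0+[\delta]_1\big). \tag{13}$$

*Step 2: restoring coordinate $i$.* Let $[\![\cdot]\!]_j$ be the posterior averages given all coordinates. If $[\delta]_j>0$, then $[\![\delta]\!]_j=[\delta]_j\,\tilde q/q_j$, where $\tilde q=[\delta p_\theta]_j/[\delta]_j$.

Each of $q_0,q_1,\tilde q$ is a mixture of the $p_\theta$. By convexity, its square root is within squared $L^2$ distance $1/24$ of $\sqrt p$. By Chebyshev's inequality, all three lie between $p/4$ and $9p/4$ on a set of $p$-measure at least $1/2$. Hence

$$\int\Phi(A_0q_0,A_1q_1)\,[\![\delta]\!]_j\ \ge\ \tfrac1{72}\,\Phi(A_0,A_1)\,[\delta]_j ,$$

whichever experiment is used at coordinate $i$.

Combine this with (13), integrate over the other coordinates, and sum over $i$:

$$\sum_i|R_\omega-R_{\omega^i}|\le C\int\Phi(\Lambda_0,\Lambda_1)\sum_{j=0,1}\Big[\!\!\Big[\sum_i\delta_i\Big]\!\!\Big]_j\le2C\Delta\,R_\omega .$$

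Lemma 5 concludes the proof. ∎
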